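\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}

\title{Optimality and exact cost of the rolling carpet strategy\\ in heterogeneous two-dimensional habitats}
\author{Claude}
\date{Autonomous unpublished manuscript}

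\begin{document}
\maketitle

\begin{abstract}
The use of the sterile insect technique on large areas is limited by the number of males that can be produced. We determine to leading order how many are needed, for a reaction-diffusion model of mosquitoes whose carrying capacity is stationary and ergodic. Releases may depend arbitrarily on space and time. At large scales, the minimal cost is almost surely a deterministic convex surface energy of the space-time boundary of the cleared region, and rolling carpets achieve it. We deduce the sharp constant in the $T^2$ law for a linearly expanding region, and the sharp daily production needed to clear and hold a convex region. The results cover the monostable model, the bistable model with a small Allee threshold, and the whole invasive range of the homogeneous bistable model.
\end{abstract}

\noindent\textbf{Keywords:} Reaction-diffusion system, sterile insect technique, optimal control, stochastic homogenization.\\
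\textbf{AMS Subject Classification:} 35K57, 92D25, 49J45, 35B27.

\section{Introduction}

\emph{Aedes} mosquitoes transmit dengue, chikungunya and Zika. The sterile insect technique (SIT) suppresses them by releasing males whose matings give no offspring. It has worked in many pilot trials, and the main question now is how to extend it to large territories \cite{Bouyer}, since a rearing facility produces a limited number of males per day.

The \emph{rolling carpet} strategy treats only a band along the boundary of the cleared region, and moves this band outwards. After numerical studies such as \cite{SEI}, it was proved to work in one dimension, for a scalar equation in \cite{ALV} and for a monostable system in \cite{LN}. Almeida, L\'eculier, Nguyen and Vauchelet \cite{ALNV} treated the plane. Starting from a cleared disc, they enlarge it at any speed $c$ by releasing $O(T^2)$ males up to time $T$, instead of the $O(T^3)$ used by releases on the whole disc. They handle a heterogeneous habitat by comparison with its largest carrying capacity. These results give sufficient amounts. Our objective is to find the amount that is necessary and sufficient, among all strategies and in heterogeneous habitats.

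We use the model of \cite{ALNV}, whose kinetics come from \cite{SBD}. The densities $E$ of the aquatic phase, $M$ of wild males, $F$ of fertilized females and $S$ of sterile males solve, for $x\in\RR^2$,
\begin{subequations}\label{syst}
\begin{align}
&\partial_t E = bF\Big(1-\frac{E}{K(x)}\Big)-(\mu_E+\nu_E)E,\\
&\partial_t M-\Delta M=(1-\rho)\nu_E E-\mu_M M,\\
&\partial_t F-\Delta F=\rho\nu_E E\,\frac{M}{M+S}\,\Gamma(M+S)-\mu_F F,\\
&\partial_t S-\Delta S=\Lambda-\mu_s S.
\end{align}
\end{subequations}
The rates are positive and $\rho\in(0,1)$. The diffusivity and the competitiveness of sterile males have been scaled to $1$. The carrying capacity is $K$, and the control $\Lambda(t,x)\geq0$ is the release function. Mating is described by
\[
\Gamma\equiv1\quad\text{(monostable case)}\qquad\text{or}\qquad \Gamma(y)=1-e^{-\gamma y}\quad\text{(bistable case)}.
\]

The spatial optimization of controls has mostly been studied within the class of traveling waves \cite{ALNP,BCS,BZ}. The closest work is that of Bressan, Chiri and Salehi \cite{BCS}, on a homogeneous scalar equation in which the control removes individuals. They proposed that, at large scales, the cost should be the integral of an \emph{effort function} of the normal speed along the boundary of the infested set. They proved an upper bound of this form from traveling waves and left the lower bound open; see also \cite[Question 1]{Bressan}. Bianchini and Trifone \cite{BT1,BT2} showed that the traveling wave effort is in general not convex, so that it cannot always be the correct limit.

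We prove matching upper and lower bounds of this type for \eqref{syst}, with a convex effort function given by a cell problem. Three features of \eqref{syst} need new arguments. The control acts only through the births, and its effect degenerates at low density. The system has no known energy. Finally, traveling waves are not available in a random habitat, where even uncontrolled fronts are hard to homogenize \cite{LZ}. We borrow the blow-up method from \cite{FM}, and the use of the subadditive ergodic theorem for surface energies from \cite{CDSZ,Morfe}.

Section \ref{sec:main} contains the statements and the basic tools. Section \ref{sec:free} studies the system without sterile males. We construct the carpets in Section \ref{sec:upper} and prove the lower bound in Section \ref{sec:lower}. Section \ref{sec:final} combines the two. An estimate of Harnack type is proved in the Appendix.

\section{Main results}\label{sec:main}

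We write $z=(t,x)\in\RR^3$, $e_t=(1,0,0)$, $U=(E,M,F)$ and $|U|=|E|+|M|+|F|$. Inequalities, minima and suprema of vectors are taken componentwise, and $\ll$ means strict inequality in every component. Balls of $\RR^3$ are denoted by $B_r(z)$, and centered discs of $\RR^2$ by $D_r$.

Fix $0<K_1\leq K_2$ and $K_3\geq 0$, and let $\cK$ be the set of $K_3$-Lipschitz functions from $\RR^2$ to $[K_1,K_2]$. \emph{The habitat $K$ is a random element of $\cK$, stationary and ergodic under translations.} Constant, periodic and almost periodic habitats are particular cases. We assume throughout that
\[
\mathcal N:=\frac{b\rho\nu_E}{\mu_F\mu_0}>1,\qquad\text{where }\mu_0:=\mu_E+\nu_E,
\]
and that one of the following holds.
\begin{itemize}
\item[(a)] The system is monostable.
\item[(b)] The system is bistable and $\gamma\geq\gamma_1$. The threshold $\gamma_1$ is fixed in Section \ref{sec:free}. It depends only on the other parameters and on $\cK$.
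\item[(c)] The system is bistable, $K_1=K_2$, and the species is invasive. This means that, for $S=0$, there are three constant equilibria $0\ll U_1\ll U^*$, and that for some constant $U_1\ll a\ll U^*$ and some square $Q_0$, the solution starting from $a\one_{Q_0}$ converges to $U^*$ locally uniformly.
\end{itemize}
By the classical sub-solutions of \cite{FML}, (c) holds when the planar wave has positive speed, which is the setting of \cite[Theorem 1]{ALNV}. We shall not use this fact.

\subsection{Presentation of the main results: the wild population alone}

A \emph{free solution} is a bounded nonnegative solution $U$ on $\RR^3$ of the first three equations of \eqref{syst}, with $S=0$ and $E\leq K$, for some $K\in\cK$. For each $K$ there is a largest one. It is stationary, and we denote it by $U^*(x)$. A free solution is \emph{invading} if it converges to $U^*$ locally uniformly as $t\to+\infty$.

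The next proposition says that the system has two robust phases: a population which does not invade is destroyed by an arbitrarily small perturbation.

\begin{proposition}\label{prop:free}
There exist a constant vector $a\gg0$, a closed centered square $Q_0$ and $\tau_0>0$ such that $\inf_{K,x}U^*\gg a$ and the following hold.
\begin{itemize}
\item[(i)] If a free solution satisfies $U(0,\cdot)\geq a$ on $Q_0$, then $U(\tau_0,\cdot)\gg a$ on $3Q_0$.
\item[(ii)] If a free solution satisfies $U(n\tau_0,\cdot)\geq a$ on $\RR^2$ for all $n\in\ZZ$, then $U=U^*$.
\item[(iii)] In case (a), the only non-invading free solution is $0$. In cases (b) and (c), for every $\delta>0$ there is $T\geq1$ with the following property. For each non-invading free solution $U$, the system with $S=0$ has a solution $0\leq W\leq U$ on $\{t\geq0\}$ such that
\[
|U-W|\leq\delta\ \text{ at }t=0,\qquad |W|\leq\delta\ \text{ for }t\geq T.
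\]
The function $W$ is Lipschitz in $x$, with a constant independent of $U$ and $\delta$.
\end{itemize}
\end{proposition}

\subsection{Presentation of the main results: cost of the releases}

A \emph{release} is a measurable function $\Lambda\geq0$ on $\RR^3$ which vanishes before some time and is bounded on each set $\{t\leq T\}$. It may depend on the whole habitat. The associated solution equals $(U^*,0)$ before the release begins, so no region is assumed to be cleared in advance. It satisfies $0\ll U\leq U^*$. Seen at scale $R$, the release is the measure
\[
\mm_{\Lambda,R}(X)=\frac1{R^2}\int_{RX}\Lambda\,dz,\qquad X\subset\RR^3 .
\]
For a set $A\subset\RR^3$ of finite perimeter, we denote by $\partial^*A$ its reduced boundary, by $\xi_A$ its outer normal and by $A_t$ its section at time $t$. We refer to \cite{Maggi} for these notions.

\begin{theorem}\label{thm:main}
There is a deterministic, convex, positively $1$-homogeneous function $\Phi:\RR^3\to[0,\infty)$, with $\Phi(e_t)=0$ and $\Phi(\xi)+\Phi(-\xi)>0$ for $\xi\neq0$, such that the following holds for almost every $K$.
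\begin{itemize}
\item[(i)] Let $R_k\to\infty$, and let $\Lambda_k$ be any releases with $\int\Lambda_k=O(R_k^2)$. There is a set $A$ of finite volume and perimeter such that, along a subsequence, $(U_k-U^*)(R_k\,\cdot)\to0$ in $L^1_{\rm loc}(\RR^3\setminus A)$ and $\mm_{\Lambda_k,R_k}$ converges vaguely to a measure
\[
\mm\ \geq\ \Phi(\xi_A)\,\cH^2\llcorner\partial^*A .
\]
\item[(ii)] For every bounded set $A$ of finite perimeter, there are releases $\Lambda_R$ such that, as $R\to\infty$, $U_R(R\,\cdot)\to0$ in $L^1(A)$ and $\mm_{\Lambda_R,R}\to\Phi(\xi_A)\,\cH^2\llcorner\partial^*A$ weakly, with convergence of the total masses.
\end{itemize}
\end{theorem}

Thus, moving the boundary of the cleared region at speed $c$ in the direction of its outer normal $n\in\mathbb S^1$ requires
\[
\cE(c,n):=\Phi(-c,n)
\]
males per unit length and unit time. This effort is convex in $c$, and it is nondecreasing because $\Phi(e_t)=0$. The cost of holding a fixed boundary is $\sigma(n):=\cE(0,n)$.

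We call a release a \emph{carpet along $\partial A$} if, for some constants $C,c>0$,
\begin{equation}\label{carpet}
\Lambda(z)+|U(z)|\one_A(z)\leq Ce^{-c\dist(z,\partial A)}\qquad\text{on }\RR^3 .
\end{equation}
In the next two theorems, releases vanish for $t<0$, and $\mathcal M(T)=\int_0^T\!\int_{\RR^2}\Lambda$ is the number of males used up to time $T$. The first one concerns the problem of \cite{ALNV}.

\begin{theorem}\label{thm:cone}
Let $\omega\subset\RR^2$ be a bounded open convex set containing $0$, and let
\[
\mathcal C(\omega)=\frac12\int_{\partial\omega}\cE(x\cdot n,n)\,d\cH^1>0 .
\]
Say that a release clears $t\omega$ if $\sup_{x\in st\omega}|U(t,x)|\to0$ as $t\to\infty$, for each $s<1$. Almost surely:
\begin{itemize}
\item[(i)] every release which clears $t\omega$ satisfies $\liminf_{T\to\infty}\mathcal M(T)/T^2\geq\mathcal C(\omega)$;
\item[(ii)] for each $\delta>0$, some carpet along a linearly expanding polygon clears $t\omega$ and satisfies $\limsup_{T\to\infty}\mathcal M(T)/T^2\leq\mathcal C(\omega)+\delta$.
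\end{itemize}
\end{theorem}

We next consider a facility of fixed capacity, with no limit on time. Fix $0<\eta_0<\inf|U^*|$. For a bounded set $\Omega\subset\RR^2$, let $\mathcal P(\Omega)$ be the infimum of the numbers $P$ for which some release satisfies
\begin{equation}\label{daily}
\mathcal M(t+1)-\mathcal M(t)\leq P\ \text{ for all }t\geq0,\qquad \limsup_{t\to\infty}\,\sup_{x\in\Omega}|U(t,x)|<\eta_0 .
\end{equation}

\begin{theorem}\label{thm:daily}
Let $\omega\subset\RR^2$ be a nonempty bounded open convex set. Almost surely,
\[
\lim_{R\to\infty}\frac{\mathcal P(R\omega)}{R}=\Per_\sigma(\omega):=\int_{\partial\omega}\sigma(n)\,d\cH^1>0 .
\]
The limit is the same if males can be stored without restriction, that is, if the first condition in \eqref{daily} is replaced by $\liminf_{T\to\infty}\mathcal M(T)/T\leq P$.
\end{theorem}

Let $\mathcal W=\{x:\ x\cdot n\leq\sigma(n)\text{ for all }n\}$. Wulff's inequality gives $\Per_\sigma(\omega)\geq2\sqrt{|\mathcal W||\omega|}$, with equality for $\omega=\mathcal W$. Hence the best convex shape to protect is $\mathcal W$, and a large daily production $P$ protects the area $P^2/(4|\mathcal W|)$ to leading order. In a statistically isotropic habitat, discs are optimal among all shapes and for all production schedules.

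\begin{corollary}\label{cor:iso}
Assume that the law of $K$ is invariant under rotations, for instance that $K$ is constant. Then $\cE(c,n)=\cE(c)$. In Theorem \ref{thm:main}(i), suppose that the time marginal of $\mm$ is $P(t)\,dt$, and define $r$ by $\pi r(t)^2=|A_t|$. Then $r^2$ has bounded variation, the singular part of its derivative is nonpositive, and
\[
2\pi r(t)\,\cE(r'(t))\leq P(t)\qquad\text{for a.e. $t$ such that }r(t)>0 .
\]
Equality holds for the releases of Theorem \ref{thm:main}(ii) when $A=\{0<t<T,\ |x|<r(t)\}$, where $r\geq0$ is Lipschitz and $r(0)=0$.
\end{corollary}

In this case the least cost of clearing the disc of radius $ct$ up to time $T$ is $\pi c\,\cE(c)T^2$ to leading order.

The results have two limitations. The function $\Phi$ is not explicit, and we do not claim that the best carpets have a steady or one-dimensional profile. Also, we do not treat heterogeneous habitats with $\gamma<\gamma_1$, where isolated patches may be stable and Proposition \ref{prop:free} is not expected to hold in general.

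\subsection{Idea of the proof and basic tools}

Both bounds rest on cutting strategies into pieces and gluing the pieces together. Gluing creates errors, and a nearly optimal strategy may fail under a very small error. Proposition \ref{prop:repair} removes this difficulty: errors in all three equations can be repaired with sterile males, at a price proportional to their size plus a small surcharge. This leads to a subadditive cell problem, which defines $\Phi$ and produces the carpets. For the lower bound, we show that the cost of any release controls the perimeter of the region where the population is depleted. Near a typical boundary point of this region, Proposition \ref{prop:free} allows us to turn the solution into a competitor for the cell problem.

Below, $C$ and $c$ are positive constants independent of $K\in\cK$ and of the releases. We set $\ee=(1,1,1)$, $g(y)=\Gamma(y)/y$ and $G(E,M,S)=EMg(M+S)$, with $G(E,0,0)=0$. The first three equations of \eqref{syst} read $\cL U=f(x,U,S)$, where
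\begin{align*}
\cL U&=(\partial_tE,\ \partial_tM-\Delta M,\ \partial_tF-\Delta F),\\
f&=\big(bF(1-E/K)^+-\mu_0E,\ (1-\rho)\nu_EE-\mu_MM,\ \rho\nu_EG-\mu_FF\big).
\end{align*}
We have $g(y)\leq1/y$ and $g'<0$. In the bistable case, $g$ is smooth up to $y=0$, with $g\leq\gamma$ and $g'(0)<0$. The function $G$ is nondecreasing in $E$ and $M$, and nonincreasing in $S$. So the system is cooperative, and increasing $\Lambda$ decreases $U$. We write $S_\Lambda=(\partial_t-\Delta+\mu_s)^{-1}\Lambda$.

\begin{definition}
An \emph{approximate super-solution} in an open set $O\subset\RR^3$ is a triple $(V,\Lambda,d)$, with $V\geq0$ continuous and $\Lambda,d\geq0$ bounded, such that $\cL V\geq f(x,V,S_\Lambda)-d\,\ee$ in $O$ in the sense of distributions. We call $d$ the \emph{defect}.
\end{definition}

Let $V,V'$ be approximate super-solutions with the same $\Lambda$ and with defects $d,d'$. We use two operations.
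\begin{itemize}
\item \emph{Minimum.} By Kato's inequality and cooperativity, $\min(V,V')$ has defect $\max(d,d')$.
\item \emph{Cut-off.} If $V,V'$ are bounded and Lipschitz in $x$, and $0\leq\zeta\leq1$ is smooth with bounded derivatives, then $\zeta V+(1-\zeta)V'$ has defect $\zeta d+(1-\zeta)d'+C\one_{\{0<\zeta<1\}}$.
\end{itemize}

Fix $\kappa>0$ so small that, for $\mu\in\{\mu_0,\mu_M,\mu_F,\mu_s\}$, the kernels of $(\partial_t+\mu)^{-1}$ and $(\partial_t-\Delta+\mu)^{-1}$ integrate $e^{2\kappa|z|}$, and the second kernel is at most $Ce^{-2\kappa|z|}$ for $|z|\geq1$. Call $h\geq0$ \emph{slow} if $h(y)\leq h(z)e^{\kappa|y-z|}$ for all $y,z\in\RR^3$. These operators map a slow function $h$ to a function between $ch$ and $Ch$. To a bounded function $u\geq0$ we associate the slow functions
\[
\widehat u(z)=c_\kappa\int u(y)e^{-\kappa|y-z|}dy,\qquad u^\sharp(z)=\operatorname*{ess\,sup}_y\,u(y)e^{-\kappa|y-z|},
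\]
with $c_\kappa$ chosen so that $\int\widehat u=\int u$. The integral $\int u^\sharp$ is comparable to the sum of the suprema of $u$ over the cubes of the unit lattice. Note also that $\int_{B_1(z)}S_\Lambda\leq C\widehat\Lambda(z)$.

\begin{lemma}\label{lem:gain}
There are $q,\theta>0$ with the following property. Let $U\geq0$ be a bounded solution of $\cL U=f(x,U,S')$ on $\RR^3$, and let $(V,\Lambda,d)$ be a bounded approximate super-solution on $\RR^3$. Set $w=(U-V)^+$, and let $h\geq d$ be slow. If $w_F\leq qh$ for $t\leq t_0$, then $|w|\leq Ch$ for $t\leq t_0$. If moreover
\begin{equation}\label{gain}
G(E,M,S')-G(V_E,V_M,S_\Lambda)\leq\theta(w_E+w_M)
\end{equation}
on $\{t\leq t_0,\ w_F>0\}$, then $w_F\leq qh/2$ for $t\leq t_0$.
\end{lemma}
\begin{proof}
Kato's inequality gives $(\partial_t+\mu_0)w_E\leq bw_F+d$ and $(\partial_t-\Delta+\mu_M)w_M\leq\nu_Ew_E+d$. Hence $w_E+w_M\leq C(q+1)h$. Under \eqref{gain}, the third equation then gives $w_F\leq C(\theta(q+1)+1)h$. Take $q$ large and $\theta=1/(q+1)$.
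\end{proof}

To check \eqref{gain} we use the following inequality. Let $\tilde E\in[E,V_E+w_E]$, $\tilde M\in[M,V_M+w_M]$ and $S''\in[S_\Lambda,S']$. By monotonicity, $G(E,M,S')\leq\tilde E\tilde Mg(\tilde M+S')$ and $G(V_E,V_M,S_\Lambda)\geq(\tilde E-w_E)(\tilde M-w_M)g(\tilde M+S'')$. So the left-hand side of \eqref{gain} is at most
\begin{equation}\label{alg}
(\tilde E+\tilde M)\,g(\tilde M+S'')\,(w_E+w_M)-\tilde E\tilde M\big(g(\tilde M+S'')-g(\tilde M+S')\big).
\end{equation}
The last term is useful when $\tilde E$ and $\tilde M$ are comparable. This will follow from the next lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:harnack}
Let $(U,S)$ be the solution associated with a release.
\begin{itemize}
\item[(i)] We have $|U|\leq C\widehat F$.
\item[(ii)] For each $\delta\in(0,1)$ there is $\lambda>0$ with the following property. Let $N>0$, with $N=1$ in the bistable case. Assume that $(E+M)(z)\geq\delta N$, and that $|U(y)|+\int_{B_1(y)}S\leq\delta^{-1}Ne^{\kappa|y-z|}$ at all points $y$ not later than $z$. Then $E(z)\geq\lambda N$ and $M(z)\geq\lambda N$.
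\end{itemize}
\end{lemma}

Finally, $f$ is bounded along solutions and $K$ is Lipschitz. Hence all solutions are uniformly Lipschitz in $x$ and uniformly H\"older in $t$. This gives a \emph{compactness property}: if $K_k\in\cK$ and $\widehat\Lambda_k(0)\to0$, then a subsequence of $U_k$ converges locally uniformly to a free solution. Indeed $S_k\to0$ in $L^1_{\rm loc}$. The discontinuity of $G$ in the monostable case does not matter, since the equation for $M$ forces $E=0$ wherever $M=0$.

\section{Analysis of the model without sterile males}\label{sec:free}

This section proves Proposition \ref{prop:free}. Note that (i) and (ii) have two consequences. First, a free solution which is above $a$ on $Q_0$ at some time is invading: iterate (i), and apply (ii) to the limits of its time translates. Second, it follows that locally uniform limits of non-invading free solutions are non-invading.

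\subsection{The monostable case and the case of a small Allee threshold}

\textbf{Step 1: proof of (i).} Since $\mathcal N>1$, the Jacobian matrix at $0$ of the monostable system with $S=0$ has an eigenvalue $\lambda_*>0$ with an eigenvector $v\gg0$. Let $\varphi$ be the principal Dirichlet eigenfunction of a disc so large that its eigenvalue is at most $\lambda_*/4$. Normalize it by $\varphi(0)=1$ and extend it by zero. For a small $s_1>0$, the function $s(t)\varphi(x-y)v$ is a sub-solution whenever $0\leq s'\leq\lambda_*s/2$ and $s\leq s_1K_1$.

Set $a=s_1K_1v/3$, and let $Q_0$ be the unit square. A nonzero free solution is positive. In case (a) it is therefore eventually above $3a$ on any given compact set. If $U(0,\cdot)\geq a$ on $Q_0$, then $U(1,\cdot)$ has a positive lower bound on compact sets which is independent of $U$. So $U(\tau_0,\cdot)\geq3a$ on $3Q_0$ for some fixed $\tau_0$.

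As $\gamma\to\infty$, bistable free solutions converge along subsequences to monostable ones. Thus (i) also holds for large $\gamma$. The constant $2a$ is a strict sub-solution in case (a), hence also for large $\gamma$. Therefore $U^*\geq2a$.

\medskip\noindent
\textbf{Step 2: proof of (ii).} For $\lambda,\beta\in(0,1)$, every free solution satisfies
\begin{equation}\label{power}
\partial_t(\lambda^\beta E)-b\lambda F\Big(1-\frac{\lambda^\beta E}{K}\Big)+\mu_0\lambda^\beta E=b\lambda^\beta(1-\lambda)F\Big[\frac{1-\lambda^{1-\beta}}{1-\lambda}-\frac EK\Big].
\end{equation}
The first fraction in the bracket lies between $1-\beta$ and $(1-\beta)/\lambda$.

Let $U$ be as in (ii). Then $U\geq a':=e^{-C\tau_0}a$ on $\RR^3$, so $\lambda:=\inf F/F^*\geq\lambda_0>0$, with $a'$ and $\lambda_0$ independent of $\gamma$. Fix $\beta<1$ with $1-\beta\leq\lambda_0a_E/K_2$, and suppose that $\lambda<1$. For $U^*$, the right-hand side of \eqref{power} is nonpositive. Hence $E\geq\lambda^\beta E^*$, and then $M\geq\lambda^\beta M^*$. Let $\alpha=\sup_{y\geq a'_M}y\Gamma'(y)/\Gamma(y)$. We obtain $E\Gamma(M)\geq\lambda^{\beta(1+\alpha)}E^*\Gamma(M^*)$, and so $F\geq\lambda^{\beta(1+\alpha)}F^*$.

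Now $\alpha=0$ in case (a), and $\alpha\to0$ as $\gamma\to\infty$. So $\beta(1+\alpha)<1$, which contradicts the definition of $\lambda$. Therefore $F=F^*$ and $U=U^*$. Together with Step 1, this also proves (iii) in case (a).

\medskip\noindent
\textbf{Step 3: for some $C_0$ and all large $\gamma$, non-invading solutions satisfy $|U|\leq C_0/\gamma$.} Otherwise there are $\gamma_k\to\infty$ and non-invading $U_k$ such that $N_k=\sup|U_k|$ satisfies $\gamma_kN_k\to\infty$. After translation and extraction, $N_k\to N\geq0$ and $U_k/N_k$ converges to a bounded function $\tilde U\not\equiv0$. It solves the monostable system with $1/K$ replaced by $N/K$.

If $N=0$, the sub-solutions of Step 1 are available for all $s$, and $\tilde U$ is unbounded. If $N>0$, then $N\tilde U\geq3a$ on $Q_0$ at some time, and $U_k$ is invading for large $k$. Both are impossible.

\medskip\noindent
\textbf{Step 4: proof of (iii) in case (b).} For $y\leq C_0/\gamma$ we have $y\Gamma'(y)/\Gamma(y)\geq\alpha:=C_0/(e^{C_0}-1)$. Fix $\beta<1$ with $\beta':=\beta(1+\alpha)>1$. Increase $\gamma_1$ so that $C_0/(\gamma_1K_1)\leq1-\beta$. For a non-invading $U$ and any $\lambda\in(0,1)$, the right-hand side of \eqref{power} is nonnegative, and
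\[
\lambda^\beta E\,\Gamma(\lambda^\beta M)\leq\lambda^{\beta'}E\,\Gamma(M).
\]
In particular $(\lambda^\beta E,\lambda^\beta M,\lambda F)$ is a super-solution.

Let $W(0,\cdot)=\lambda_1U(0,\cdot)$, with $\lambda_1<1$ close to $1$. Then $W_F\leq\lambda_1F$ for $t\geq0$. Let $o(1)$ denote terms tending to $0$ as $t\to\infty$, uniformly in $x$ and $U$. If $W_F\leq\lambda F+o(1)$, the three equations give in turn
\[
W_E\leq\lambda^\beta E+o(1),\qquad W_M\leq\lambda^\beta M+o(1),\qquad W_F\leq\lambda^{\beta'}F+o(1).
\]
Iterating, we obtain $W=o(1)$. \qed

\subsection{The homogeneous bistable case}

The positive equilibria are the two intersections of a strictly concave curve with a line \cite[Appendix]{ALNV}. These intersections are transversal. So the Jacobian matrix at $U_1$, which is cooperative and irreducible, has an eigenvalue $\lambda_*>0$ with an eigenvector $v\gg0$. For small $s>0$, the constant $U_1+sv$ is a sub-solution and $U_1-sv$ is a super-solution. In particular, orbits of the kinetic system starting strictly above $U_1$ converge to $U^*$. Points (i) and (ii) then follow from assumption (c) by comparison.

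For (iii) we use the sliding method \cite{BN}. Spatial translations are also used in \cite{Polacik} to prove the instability of scalar threshold solutions. We need the following form of the strong maximum principle, which follows from Duhamel's formula: two ordered free solutions coincide if one of their components agrees at one point.

For a small $\delta'>0$ and a non-invading $U$, let $W$ start from
\[
W(0,x)=(1-\delta')\min_{h\in\RR^3,\ |h|\leq\delta'}U\big((0,x)+h\big).
\]
This datum is Lipschitz and within $\delta$ of $U(0,\cdot)$. By comparison, for $t\geq0$,
\begin{equation}\label{slide}
W\leq U(\cdot+h)\qquad\text{for all }|h|\leq\delta'.
\end{equation}
We must show that $W\to0$ as $t\to\infty$, uniformly in $x$ and $U$. Fix $\eta\in(0,|U_1|)$ with $2\eta\gamma\leq\theta$.

\medskip\noindent
\textbf{Step 1: there is $s_*>0$, independent of $U$, such that}
\begin{equation}\label{sep}
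U-W\geq s_*v\qquad\text{wherever }|U|>\eta .
\end{equation}
Let $s(T)$ be the largest $s_*\leq1$ for which this holds on $\{0\leq t\leq T\}$ for all non-invading $U$. We have $s(T)>0$ by compactness, because $U-W\geq\delta'U$ at $t=0$ and nonzero free solutions are positive.

Suppose that $s(k)\to0$. Choose $U_k$ and $z_k=(t_k,x_k)$ such that $t_k\leq k$, $|U_k(z_k)|>\eta$ and $(U_k-W_k)(z_k)\not\geq2s(k)v$. Then $t_k\to\infty$. The pairs translated by $z_k$ converge, along a subsequence, to two ordered free solutions which touch at the origin. These coincide, and by \eqref{slide} they are constant. Being nonzero and non-invading, they equal $U_1$.

Thus $U_k-W_k$ solves a linear cooperative system whose matrix converges, around $z_k$, to the Jacobian at $U_1$. Fix $T_0$ with $e^{\lambda_*T_0/2}\geq2$, and define $\varphi$ as before with the present $\lambda_*$. For large $k$, the function $s(k)e^{\lambda_*(t-t_k+T_0)/2}\varphi(x-x_k)v$ is a sub-solution of this linear system for $t_k-T_0\leq t\leq t_k$. It lies below $U_k-W_k$ at time $t_k-T_0$. Hence $(U_k-W_k)(z_k)\geq2s(k)v$, a contradiction.

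\medskip\noindent
\textbf{Step 2: sliding.} Suppose that the uniform convergence fails. By translating, we obtain free solutions $W\not\equiv0$ and $U$, with $U$ non-invading, which satisfy \eqref{slide} and \eqref{sep} on $\RR^3$. Assume that \eqref{slide} holds with some radius $r$ in place of $\delta'$. We claim that
\[
\inf\{U(z+h)-W(z):\ |h|\leq r,\ |W(z)|\geq2\eta\}\gg0 .
\]
If not, a limit of translates satisfies $W\equiv U(\cdot+h)$ for some $h$, and $|W(0)|\geq2\eta$. By \eqref{sep} and induction, $U(-jh)\geq js_*v$ for all $j\geq1$. This is impossible.

By the claim and uniform continuity, there is $r'>r$ such that $w=(W-U(\cdot+h))^+$ vanishes on $\{|W|\geq2\eta\}$ for all $|h|\leq r'$. On $\{|W|<2\eta\}$, the bound \eqref{alg} and $2\eta\gamma\leq\theta$ give \eqref{gain} for the pair $(W,U(\cdot+h))$. Lemma \ref{lem:gain}, with the constant slow function $\sup w_F/q$, gives $w=0$. The set of admissible radii is therefore open and closed, and \eqref{slide} holds for all $h$.

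\medskip\noindent
\textbf{Step 3: conclusion.} Let $m=\sup W\neq0$, so that $W\leq m\leq U$. Let $m(t)$ be the orbit of the kinetic system starting from $m$. Since $W$ and $U$ are entire solutions, $W\leq m(t)\leq U$ on $\RR^3$ for each $t\geq0$. Hence $m(t)\geq m$, so the orbit is nondecreasing and converges to an equilibrium. This equilibrium is neither $0$ nor $U^*$, so it is $U_1$.

If $m\neq U_1$, then $m(1)\leq U_1-sv$ for a small $s>0$, which prevents this convergence. So $m=U_1$. By the strong maximum principle, a limit of translates satisfies $W\equiv U_1$. Then $U\geq U_1+s_*v$ by \eqref{sep}, and this limit $U$ is invading. This contradiction proves (iii). \qed

\section{Construction of rolling carpets}\label{sec:upper}

\subsection{From approximate super-solutions to releases}

In the monostable case, set $p(V)=0$ where $V\geq a$, and $p(V)=|V|$ elsewhere. In the bistable case, set $p(V)=0$.

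\begin{proposition}\label{prop:repair}
For every $\eps\in(0,1]$ there is $C_\eps\geq1$ with the following property. Let $(V,\Lambda,d)$ be an approximate super-solution on $\RR^3$, with $V\leq U^*$ and $d^\sharp>0$. Assume that $V=U^*$ and $\Lambda=0$ for $t\leq1$, and that $\{V\neq U^*,\ t\leq T\}$ is bounded for each $T$. Define
\begin{equation}\label{eff}
\Lambda^\eps=\Lambda+\eps\widehat\Lambda+\eps\,p(V)^\sharp+C_\eps d^\sharp .
\end{equation}
Then the solution associated with the release $\Lambda^\eps\one_{\{t\geq0\}}$ satisfies $U\leq V+Cd^\sharp\ee$.
\end{proposition}

The added releases have exponential tails, like those used in \cite{LN,ALNV}.

\begin{proof}
The function $h=\widehat\Lambda+p(V)^\sharp+\eps^{-1}C_\eps d^\sharp$ is slow. The density of sterile males is $S'=S_\Lambda+s$, where $s\leq C\eps h$ everywhere and $s\geq c\eps h$ for $t\geq1$. In particular $\int_{B_1(y)}S'\leq Ch(y)$. These constants do not depend on $C_\eps$.

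Let $w=(U-V)^+$. The function $w_F/d^\sharp$ is continuous, vanishes for $t\leq1$, and has bounded support in each set $\{t\leq T\}$. By Lemma \ref{lem:gain} and a continuity argument, it suffices to prove the following: if $w_F\leq qd^\sharp$ for $t\leq t_0$, then \eqref{gain} holds at each point $z$ with $1\leq t\leq t_0$. Under this assumption, $|w|\leq Cd^\sharp\leq Ch$ for $t\leq t_0$.

If $(E+M)g(M+S')\leq\theta$ at $z$, then \eqref{gain} follows from \eqref{alg} with $(\tilde E,\tilde M,S'')=(E,M,S')$. So assume that
\begin{equation}\label{notsmall}
(E+M)\,g(M+S')>\theta\quad\text{at }z .
\end{equation}

\noindent\textbf{Step 1: choice of $\tilde E$ and $\tilde M$.} We claim that in \eqref{alg} one can take $\tilde E,\tilde M\in[\lambda N,N/\lambda]$ for some $N>0$, where $\lambda$ depends only on $\eps$, and $N=1$ in the bistable case.
\begin{itemize}
\item \emph{Bistable case.} From \eqref{notsmall} we get $E+M\geq\theta/\gamma$ and $S'\leq C$ at $z$. So $h(z)\leq C/\eps$, and Lemma \ref{lem:harnack}(ii) applies with $N=1$ and $\delta=c\eps$. Take $(\tilde E,\tilde M)=(E,M)$.
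\item \emph{Monostable case, $V(z)\geq a$.} Take $N=1$ and $(\tilde E,\tilde M)=(V_E+w_E,V_M+w_M)$.
\item \emph{Monostable case, $V(z)\not\geq a$.} We have $|V(y)|\leq Cp(V)^\sharp(z)e^{\kappa|y-z|}$ for all $y$. This is clear if $V(y)\not\geq a$. Otherwise the segment $[z,y]$ contains a boundary point of the open set $\{V\not\geq a\}$, at which $|V|\geq|a|$, and we use the bound $|V(y)|\leq C$. Consequently $|U(y)|\leq Ch(z)e^{\kappa|y-z|}$ up to time $t_0$. By \eqref{notsmall}, $E+M\geq\theta S'\geq c\eps h$ at $z$. So Lemma \ref{lem:harnack}(ii) applies with $N=h(z)$ and $\delta=c\eps$. Take $(\tilde E,\tilde M)=(E,M)$.
\end{itemize}

\noindent\textbf{Step 2: choice of $C_\eps$.} If $(\tilde E+\tilde M)g(\tilde M+S')\leq\theta$, we use \eqref{alg} with $S''=S'$ again. Otherwise $\tilde M+S'\leq2N/(\lambda\theta)$, and $|g'|\geq c(\lambda)N^{-2}$ on $(0,\tilde M+S']$. With $S''=S_\Lambda$, the quantity \eqref{alg} is then at most
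\[
2\lambda^{-2}(w_E+w_M)-c(\lambda)s\ \leq\ \big(C\lambda^{-2}-c(\lambda)C_\eps\big)\,d^\sharp .
\]
This is negative if $C_\eps$ is large enough.
\end{proof}

\subsection{A cell problem in a half space}

For $A\subset\RR^3$, let $\chi_A$ be the convolution of $\one_A$ with a fixed radial mollifier supported in $B_1(0)$. Set $V_A=(1-\chi_A)U^*$. This is an approximate super-solution with $\Lambda=0$. Its defect and $p(V_A)$ are bounded, and vanish outside the unit neighborhood of $\partial A$. We also fix a smooth nondecreasing function $\chi$, equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[\frac12,\infty)$.

Let $\xi$ be a unit vector, let $H=\{z\cdot\xi<0\}$, and let $Q\subset\partial H$ be an open rectangle. A \emph{patch} over $Q$ is an approximate super-solution $(V,\Lambda,d)$ in the cylinder $O=Q+\RR\xi$ such that $V\leq U^*$, $V-V_H$ has compact support in $O$, and $\Lambda,d$ vanish outside a bounded subset of $O$. Its \emph{cost} is $\int_{\RR^3}\Lambda^\eps$, where $p(V)$ is extended by zero in \eqref{eff}. The same definitions apply to translates of $H$.

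Let $J_\eps(Q)$ be the infimum of the costs of patches over $Q$. Let $J^n_\eps(Q)$ be the infimum over the patches with $\Lambda,d\leq n$ for which $V-V_H$, $\Lambda$ and $d$ are supported in $\{|z\cdot\xi|<n\}$. Then $J_\eps^n(Q)$ decreases to $J_\eps(Q)$ as $n\to\infty$. If the sides of $Q$ are at least $1$ and $n$ is large, the choice $V=V_H$ gives $J^n_\eps(Q)\leq CC_\eps|Q|$. These quantities are infima over Borel families, so they are measurable in $K$ for the completed $\sigma$-algebra.

\medskip\noindent\textbf{Gluing.} Let $A$ be a polyhedral set. A \emph{tile} is a square of side $\ell$ contained in a face of $A$. Take tiles $Q_j$, with outer normals $\xi_j$, such that the boxes $Q_j+(-n,n)\xi_j$ are disjoint, and $A$ coincides with the corresponding half space in the unit neighborhood of each box. For non-overlapping tiles, this is achieved by discarding those within a bounded distance of the edges. The same distance works for all large dilates of $A$.

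Over each tile choose a patch admissible for $J^n_\eps$, with cost $c_j\leq J^n_\eps(Q_j)+1$. Use these patches in the boxes and $V_A$ elsewhere, and add up the functions $\Lambda_j$. This gives an approximate super-solution on $\RR^3$, and
\begin{equation}\label{glue}
\Lambda^\eps\leq\sum_j\Lambda_j^\eps+CC_\eps(\one_Y)^\sharp ,
\end{equation}
where $Y$ is the part of the unit neighborhood of $\partial A$ which is not covered by the boxes.

Suppose that $A\cap\{t\leq T\}$ is bounded for each $T$. Release the right-hand side of \eqref{glue}, starting at least $n+1$ units of time before $A$ begins. By Proposition \ref{prop:repair} and comparison, this is a carpet along $\partial A$. The constants in \eqref{carpet} depend only on $\eps$, $\ell$ and $n$.

\begin{lemma}\label{lem:cell}
Let $Q^\ell=(0,\ell)^2$ in an orthonormal basis of $\xi^\perp$. As $\ell\to\infty$, $J_\eps(Q^\ell)/\ell^2$ converges almost surely and in $L^1$ to a constant $\Phi_\eps(\xi)$, which does not depend on the basis. The $1$-homogeneous extension of $\Phi_\eps$ is convex, and $\Phi_\eps(e_t)\leq C\eps$.
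\end{lemma}
\begin{proof}
By gluing, $J_\eps$ is subadditive on rectangles with integer vertices. It is stationary, and $0\leq J_\eps(Q)\leq CC_\eps|Q|$. For such a process, the theorem of Akcoglu and Krengel \cite{AK} gives the almost sure convergence of $J_\eps(Q^\ell)/\ell^2$ along integers, to a limit invariant under the integer lattice. Enlarging $Q^\ell$ by a strip of bounded width adds at most $O(\ell)$ to the cost, so the convergence holds along real $\ell$.

For $y\in\RR^3$, a patch over $Q^\ell+y$ can be joined to $V_H$ by a step of bounded height, at a cost $O(\ell)$. So translating $K$ does not decrease the limit. By stationarity the limit is invariant, and by ergodicity it is constant. Tiling a large square by smaller rotated squares and taking expectations shows that it does not depend on the basis.

Let $\xi=\xi_1+\xi_2$ be a unit vector, with $\xi_1,\xi_2$ not parallel. Above $Q^R$, add to $H$ a row of $k$ parallel triangular prisms whose exposed long faces have normals $\xi_i/|\xi_i|$. These faces have total areas $(|\xi_i|+O(1/k))R^2$, and the rest of the boundary above $Q^R$ has area $O(R^2/k)$. Gluing tiles on the long faces gives a patch over $Q^R$. Take expectations, and let $R$, $n$, $\ell$ and $k$ tend to infinity in this order. We obtain $\Phi_\eps(\xi)\leq\Phi_\eps(\xi_1)+\Phi_\eps(\xi_2)$, which proves convexity.

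For $\xi=e_t$, take $V=\min(U^*,\psi(t)\ee)$ with $\psi(t)=\delta\chi(t)e^{Ct}$. Since $f(x,\psi\ee,0)\leq C\psi\ee$, the defect is at most $C\delta\one_{\{|t|\leq1\}}$. Also $p(V)\leq C\psi\one_{\{\psi\leq C\}}$. A cut-off joins $V$ to $V_H$ near the sides of the cylinder, at a cost $O(\ell)$. Hence $\Phi_\eps(e_t)\leq C\eps+CC_\eps\delta$, and we let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:shift}
Fix $\eps$, $\delta>0$ and finitely many orientations of tiles. There are $\ell$ and $n$ such that the following holds almost surely for all large $R$. Every finite family of such tiles contained in $\RR\times D_{R/\delta}$ has a spatial translate, by a vector of $D_{\delta R}$, for which the average of $|c_j/\ell^2-\Phi_\eps(\xi_j)|$ over the family is at most $\delta$.
\end{lemma}
\begin{proof}
Choose $\ell$ with $\ell^{-2}\leq\delta/2$, and then $n$, so that $|J^n_\eps(Q^\ell)/\ell^2-\Phi_\eps(\xi)|$ has expectation at most $\delta/4$ for each orientation. By Wiener's ergodic theorem \cite{Krengel}, for large $R$ its spatial average is at most $\delta/2$ on every disc of radius $\delta R$ centered in $D_{R/\delta}$. It does not depend on the time coordinate of the tile. The result follows by averaging over the translation.
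\end{proof}

\section{Lower bound for arbitrary releases}\label{sec:lower}

\subsection{Technical lemmas}

Let $\Lambda$ be a bounded release with $\int\Lambda<\infty$. Let $\ell_0$ be the side of $Q_0$. Cut $\RR^3$ into the cells $[n\tau_0,(n+1)\tau_0)\times(\ell_0j+Q_0)$, for $(n,j)\in\ZZ\times\ZZ^2$. A cell is \emph{occupied} if $U(n\tau_0,\cdot)\geq a$ on $\ell_0j+Q_0$. Let $Z$ be the union of the unoccupied cells.

\begin{lemma}\label{lem:per}
We have $\Per(Z)+\sup_t|Z_t|+\int|Z_t|^{1/2}dt\leq C\int\Lambda$. In particular $|Z|\leq C(\int\Lambda)^{3/2}$.
\end{lemma}
\begin{proof}
Call $j'$ a neighbor of $j$ if $|j'-j|_\infty\leq1$. By Proposition \ref{prop:free}(i) and compactness, there is $c_0>0$ with the following property: if $(n,j)$ is occupied and $\widehat\Lambda(n\tau_0,\ell_0j)\leq c_0$, then $(n+1,j')$ is occupied for every neighbor $j'$. Let $x_n$ be the number of $j$ with $\widehat\Lambda(n\tau_0,\ell_0j)>c_0$. Since $\widehat\Lambda$ is slow, $\sum x_n\leq C\int\Lambda$.

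Let $u_n$ be the number of unoccupied cells at step $n$, and $b_n$ the number of those which have an occupied neighbor. Then $u_{n+1}\leq u_n-b_n+9x_n$, and $u_n=0$ before the release begins. So $\sup u_n+\sum b_n\leq C\int\Lambda$. At step $n$, at most $x_n$ sites pass from occupied to unoccupied. In total, the opposite changes are not more numerous. This bounds $\Per(Z)$. Finally $|Z_t|^{1/2}\leq Cb_n$ during step $n$, by the isoperimetric inequality.
\end{proof}

\begin{lemma}\label{lem:deep}
For every $\eta\in(0,1)$ there are $R_\eta\geq r_\eta\geq3$ such that the following holds at each point $z$ with $\widehat\Lambda(z)\leq1/R_\eta$.
\begin{itemize}
\item[(i)] If $B_{R_\eta}(z)\cap Z=\emptyset$, then $|U-U^*|\leq\eta$ on $B_3(z)$.
\item[(ii)] If $B_{R_\eta}(z)\subset Z$, there is an approximate super-solution $(V^z,\Lambda,d^z)$ on $\RR^3$ such that $V^z\leq U$, $(V^z,d^z)=(U,0)$ outside $B_{R_\eta}(z)$, and
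\[
|V^z|\leq\eta\ \text{ on }B_{r_\eta}(z),\qquad\int(d^z)^\sharp\leq\eta\,r_\eta^2 .
\]
It is Lipschitz in $x$, with a constant independent of $\eta$. In the monostable case, $V^z=U$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $R_\eta\to\infty$ and consider limits of the solutions translated by $z$. In case (i) they equal $U^*$, by Proposition \ref{prop:free}(ii). For the same reason, $U^*$ depends continuously on $K$ in the locally uniform topology. This proves (i). In case (ii) the limits are non-invading, because $U^*\gg a$. In the monostable case they vanish, which proves (ii) with $r_\eta=3$.

Consider the bistable case. Let $\delta\leq\eta/2$ be small, let $T$ be given by Proposition \ref{prop:free}(iii), and set $r=r_\eta=T+|\log\eta|+3$. Translate so that $z=(T+r,0)$. Choose $C_1$ such that $f(x,W+\psi\ee,0)\leq f(x,W,0)+(C_1-1)\psi\ee$ for all $0\leq W\leq U^*$ and $\psi\geq0$. Set
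\[
\Psi(t,x)=\frac\eta{18}\,e^{C_1(t-T-2r)}\big(1+e^{-r}(\cosh x_1+\cosh x_2)\big).
\]
Then $\cL(\Psi\ee)\geq(C_1-1)\Psi\ee$, and $|\Psi\ee|\leq\eta/2$ on $B_r(z)$. Moreover $\Psi\geq1+\sup|U^*|$ on $\{t\geq0\}\setminus([0,C_2r]\times D_{C_2r})$, where $C_2$ is independent of $\eta$ and $\delta$.

If $R_\eta$ is large, $U$ is within $\delta$ of a non-invading free solution on $\{0\}\times D_{C_2r}$. The habitat of this free solution can be taken as close as we wish to $K$ on $D_{C_2r}$. Let $W$ be the solution attached to it by Proposition \ref{prop:free}(iii). For the habitat $K$, the function $W$ has an arbitrarily small defect on $[0,C_2r]\times D_{C_2r}$, and we make it at most $\delta/r$.

Let $\psi_0\geq0$ be equal to $3\delta$ on $\{0\}\times D_{C_2r}$, be supported in $[-1,1]\times D_{C_2r+1}$, and have $C^2$ norm at most $C\delta$. Define
\[
V^z=\min\big(U,\ W+(\Psi+\psi_0)\ee\big)\ \text{ for }t\geq0,\qquad V^z=U\ \text{ for }t<0 .
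\]
The minimum equals $U$ near $t=0$ and outside $[0,C_2r]\times D_{C_2r}$. We have $|V^z|\leq\eta$ on $B_r(z)$. The only defects come from $\psi_0$ and from the change of habitat, so $\int(d^z)^\sharp\leq C\delta r^2$. It remains to choose $\delta\leq\eta/C$.
\end{proof}

We denote the exceptional set of this lemma by
\[
Y_\eta=\{\dist(\cdot,\partial Z)\leq R_\eta\}\cup\{\widehat\Lambda>1/R_\eta\}.
\]
By Lemma \ref{lem:per}, and since $\widehat\Lambda$ is slow, its unit neighborhood has volume at most $C(\eta)\int\Lambda$.

\begin{lemma}\label{lem:mass}
We have $\int p(U)^\sharp\leq C\int\Lambda$.
\end{lemma}
\begin{proof}
Only the monostable case needs a proof. Since $\mathcal N>1$, we can choose $\beta\in(\mu_0/(\rho\nu_E),\,b/\mu_F)$. For $\eta$ small, Lemma \ref{lem:deep} gives $U\geq a$ outside $Z\cup Y_\eta$, and
\[
\partial_t(E+\beta F)-\beta\Delta F\geq cF-C\frac{ES}{M+S}\qquad\text{on }Z\setminus Y_\eta .
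\]
The left-hand side is bounded on $\RR^3$, and its integral against $\chi_Z$ is $O(\Per(Z))$. Hence
\[
\int_ZF\leq C\int\Lambda+C\int_Z\frac{ES}{M+S}.
\]
Let $\delta$ be small. By Lemma \ref{lem:harnack}(i), we may apply Lemma \ref{lem:harnack}(ii) at any point with $N=\widehat F+\widehat\Lambda$. Either $E\leq\delta N$, or $M\geq\lambda N\geq c\lambda E$. In both cases
\[
\frac{ES}{M+S}\leq\delta(\widehat F+\widehat\Lambda)+C(\delta)S .
\]
Moreover $\int S=\mu_s^{-1}\int\Lambda$, and $\int_Z\widehat F\leq\int_ZF+C\Per(Z)$ because $|(Z+y)\setminus Z|\leq|y|\Per(Z)$. Since $|Z|<\infty$, a small $\delta$ gives $\int_Z\widehat F\leq C\int\Lambda$. Finally $p(U)\leq C\widehat F\one_{Z\setminus Y_\eta}+C\one_{Y_\eta}$, and $\widehat F$ is slow. The result follows.
\end{proof}

\subsection{Blow-up at the boundary of the cleared region}

From now on $\eps$ is restricted to $\{1,\frac12,\frac13,\dots\}$.

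\begin{proposition}\label{prop:lower}
The following holds for almost every $K$. Let $I$ be an open interval and $O=I\times\RR^2$. Let $R_k\to\infty$, and let $\Lambda_k$ be bounded integrable releases such that
\begin{equation}\label{apriori}
\Per(Z_k;R_kO)+\int_{R_kO}\big(\widehat\Lambda_k+p(U_k)^\sharp\big)\leq C_*R_k^2 .
\end{equation}
Along a subsequence, $R_k^{-1}Z_k\to A$ in $L^1_{\rm loc}(O)$, $\mm_{\Lambda_k,R_k}\to\mm$ vaguely in $O$, and $(U_k-U^*)(R_k\,\cdot)\to0$ in $L^1_{\rm loc}(O\setminus A)$. Moreover there is a measure $\pp$, of mass at most $CC_*$, such that for every $\eps$,
\[
\Phi_\eps(\xi_A)\,\cH^2\llcorner\partial^*A\leq\mm+\eps\pp\qquad\text{in }O .
\]
\end{proposition}

\begin{proof}
The first two convergences follow from \eqref{apriori}. After rescaling, $Y_\eta$ has volume $O(1/R_k)$ on compact subsets of $O$. So Lemma \ref{lem:deep}(i) gives the third one. We may also assume that the functions $p(U_k)^\sharp$, rescaled like the releases, converge to a measure $\pp_0$. We set $\pp=\mm+C\pp_0+C\cH^2\llcorner\partial^*A$, with $C$ large.

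\medskip\noindent
\textbf{Step 1: the set of habitats.} Take $\xi$ in a countable dense set of directions, $\eps$ as above, and a rational $\delta>0$. By Lemma \ref{lem:cell}, for some $\ell_1$ the event
\[
J_\eps(Q^\ell)\geq(\Phi_\eps(\xi)-\delta)\ell^2\quad\text{for all integers }\ell\geq\ell_1
\]
has positive probability. Call a point \emph{regular} if this event holds after moving the origin to that point. This depends only on the spatial coordinate of the point. By the ergodic theorem, almost surely, for every $z\in\RR^3$ there is a regular point at distance $o(R)$ from $Rz$. We fix $K$ such that this holds for all $\xi$, $\eps$ and $\delta$.

\medskip\noindent
\textbf{Step 2: choice of a cube and of two planes.} Let $\phi$ be the density of $\mm+\eps\pp$ with respect to $\cH^2\llcorner\partial^*A$. At $\cH^2$-almost every $z_0\in\partial^*A\cap O$, the blow-ups of $A$ converge to a half space, and
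\begin{equation}\label{lebesgue}
\big|\mm+\eps\pp-\phi(z_0)\cH^2\llcorner\partial^*A\big|(B_r(z_0))=o(r^2).
\end{equation}
We must prove that $\Phi_\eps(\xi_A(z_0))\leq\phi(z_0)$ at such a point.

Fix small $\delta,\eta>0$ and a direction $\xi$ of the countable set with $|\xi-\xi_A(z_0)|\leq\delta$. We take $r$ small, and then $k$ large. We drop the index $k$, and set $L=\lfloor rR\rfloor$. By Step 1, there is a cube $\cQ$ of side $L$, centered at $Rz_0+o(R)$, whose middle section $Q$ is orthogonal to $\xi$ and satisfies
\begin{equation}\label{cellLB}
J_\eps(Q)\geq(\Phi_\eps(\xi)-\delta)L^2 .
\end{equation}
Let $s$ be the signed distance to the plane of $Q$ in the direction $\xi$, and let $H=\{s<0\}$.

A point of $\cQ\cap\{\delta L<s<2\delta L\}$ is \emph{good} if it lies outside $Z\cup Y_\eta$. A point of $\cQ\cap\{-2\delta L<s<-\delta L\}$ is \emph{good} if it lies in $Z\setminus Y_\eta$. The proportion of bad points in these two slabs tends to $0$ as $k\to\infty$ and then $r\to0$. By Fubini's theorem, there are planes $\{s=s_\pm\}$ in the two slabs, and square grids on them, such that the grid squares whose center is a bad point of $\cQ$ have total area at most $\eta L^2$. We take mesh $1$ on the upper plane and mesh $r_\eta$ on the lower plane.

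\medskip\noindent
\textbf{Step 3: construction of a patch.} Let $V_1$ be the minimum of $U$ and of the functions $V^z$ of Lemma \ref{lem:deep}, where $z$ runs over the good centers of the lower grid. There are at most $CL^2/r_\eta^2$ such centers. So the defect $d_1$ of $V_1$ satisfies $\int d_1^\sharp\leq C\eta L^2$.

Choose smooth functions $\psi_\pm\geq\eta$ which do not depend on $s$ and are bounded in $C^2$. They equal $1+\sup|U^*|$ over the bad squares of the corresponding grid, and $\eta$ at distance more than $1$ from these squares. We now work at distance at least $\delta L/2$ from the sides of $\cQ$. There, Lemma \ref{lem:deep} gives
\[
V_1\leq\psi_-\ee\ \text{ for }|s-s_-|\leq1,\qquad V_1=U\geq U^*-\psi_+\ee\ \text{ for }|s-s_+|\leq1 .
\]
The following formulas therefore agree where they overlap:
\[
V_2=\begin{cases}
\min\big(V_1,\ \chi(s-s_-)\psi_-\ee\big)&\text{if }s<s_-+1,\\
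V_1&\text{if }s_-+\frac12<s<s_+-\frac12,\\
\min\big(U+\chi(s-s_+)\psi_+\ee,\ U^*\big)&\text{if }|s-s_+|<1,\\
U^*&\text{if }s>s_++\frac12 .
\end{cases}
\]
The new defect is supported in the layers $\{|s-s_\pm|\leq1\}$, and is bounded. Where $\psi_\pm=\eta$ it is at most $C\eta$. In the lower layer, this is because $|f(x,V,S)|\leq C|V|$. In the upper layer, it is because $U\geq a$ there, and $f$ is Lipschitz on bounded subsets of $\{V\geq a\}$, uniformly in $S$.

Let $\zeta$ be a cut-off independent of $s$. It vanishes within distance $\delta L$ of the sides of the cylinder $Q+\RR\xi$, and equals $1$ beyond distance $\delta L+1$. Set $V=\zeta V_2+(1-\zeta)V_H$. Since $V_2=V_H$ for $|s|>2\delta L+1$, this only adds a bounded defect near a surface of area $O(\delta L^2)$. The total defect $d$ of $V$ in the cylinder satisfies
\[
\int d^\sharp\leq C(\eta+\delta)L^2 .
\]

It remains to localize the release. Sterile males are needed only where $\zeta>0$ and $|s|\leq2\delta L+1$. At such a point $z$, the part of $S$ released outside $\cQ$ is at most $Ce^{-\kappa\delta L}\widehat\Lambda(z)$, and $\widehat\Lambda(z)\leq CC_*R^2$ by \eqref{apriori}. So we may replace $\Lambda$ by $\Lambda'=(\Lambda+L^{-2})\one_\cQ$. Then $(V,\Lambda',d)$ is a patch over $Q$.

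\medskip\noindent
\textbf{Step 4: cost of the patch.} In the monostable case $V_1=U$. So $p(V)\leq p(U)$, except near surfaces of total area $O(L^2)$, and $p(V)=0$ for $|s|>2\delta L+1$. In all cases we obtain
\[
J_\eps(Q)\leq(1+\eps)\Big(\int_\cQ\Lambda+L\Big)+C\eps\Big(\int_\cQ p(U)^\sharp+L^2\Big)+CC_\eps(\eta+\delta)L^2 .
\]
Divide by $L^2$, and let $k\to\infty$ and then $r\to0$. By \eqref{lebesgue} and \eqref{cellLB},
\[
\Phi_\eps(\xi)-\delta\leq(1+C\delta)\phi(z_0)+CC_\eps(\eta+\delta).
\]
Since $\Phi_\eps$ is continuous, we conclude by letting $\eta,\delta\to0$.
\end{proof}

\section{Conclusion of the proofs}\label{sec:final}

For a nonnegative, convex, positively $1$-homogeneous $\Phi$, write $\Per_\Phi(A)=\int_{\partial^*A}\Phi(\xi_A)\,d\cH^2$. We use the classical inequality
\begin{equation}\label{hull}
\Per_\Phi(X)\leq\Per_\Phi(A),
\end{equation}
valid when $A$ has finite volume and perimeter, and contains the bounded open convex set $X$ up to a null set. Indeed, by the divergence theorem and Jensen's inequality, intersecting $A$ with a half space does not increase $\Per_\Phi$. One iterates and uses lower semicontinuity. By \eqref{hull} and scaling, $\Per_\Phi$ is continuous on convex bodies.

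\subsection{Proof of Theorem \ref{thm:main}}

For bounded releases with $\int\Lambda_k=O(R_k^2)$, Lemmas \ref{lem:per} and \ref{lem:mass} give \eqref{apriori} with $O=\RR^3$. They also show that the limit set $A$ has finite volume, and that
\begin{equation}\label{perbound}
\Per(A)\leq C\liminf_k R_k^{-2}\int\Lambda_k .
\end{equation}

\noindent\textbf{Definition of $\Phi$.} Let $X$ be a unit cube with an outer normal $\xi$. Apply Proposition \ref{prop:repair} to $V_{RX}$, with $\eps=1$. This gives releases of total at most $CR^2$ for which $U(R\,\cdot)\to0$ in $X$. The set $A$ of Proposition \ref{prop:lower} then contains $X$. By \eqref{hull}, $\Phi_\eps(\xi)\leq\Per_{\Phi_\eps}(A)\leq C$, for all $\eps$ and $\xi$.

The convex functions $\Phi_\eps$ are thus locally uniformly bounded. We define $\Phi$ as their locally uniform limit along a sequence $\eps\to0$. It is deterministic, convex and $1$-homogeneous, and $\Phi(e_t)=0$. It is invariant under rotations in $x$ if the law of $K$ is.

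\medskip\noindent\textbf{Proof of (i).} Stop $\Lambda_k$ at time $kR_k$. This makes it bounded and does not change the local limits. Then apply Proposition \ref{prop:lower}, and let $\eps\to0$ along the chosen sequence.

\medskip\noindent\textbf{Proof of (ii).} The set $A$ is an $L^1$ limit of polyhedra with rational vertices whose perimeters converge to $\Per(A)$. By Reshetnyak's continuity theorem, the measures $\Phi(\xi)\cH^2$ on their boundaries converge too; see \cite[Chapters 13 and 20]{Maggi}. By a diagonal argument, it suffices to prove the statement for such a polyhedron, up to an arbitrarily small error.

Choose $\eps$ with $|\Phi_\eps-\Phi|\leq\delta$ on the unit sphere. Tile the faces of $RA$, and translate the whole figure as in Lemma \ref{lem:shift}. Release the right-hand side of \eqref{glue}, starting $\sqrt R$ units of time before $RA$ begins. The set $Y$ contributes $O(R)$. Each $\Lambda_j^\eps$ has mass $c_j$ and decays exponentially away from its tile. So, for large $R$, the rescaled release is within $C(A)\delta$ of $\Phi(\xi_A)\cH^2\llcorner\partial A$ in the bounded Lipschitz norm. By \eqref{carpet}, $\int_A|U(R\,\cdot)|\leq C(A)\delta$. This proves (ii).

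Finally, apply (ii) to a convex body $X$, and then \eqref{perbound} and \eqref{hull}. We get $\Per(X)\leq C\Per_\Phi(X)$. Letting $X$ flatten to a disc orthogonal to $\xi$ gives $\Phi(\xi)+\Phi(-\xi)\geq c|\xi|$. The same inequality, applied to cones and to long cylinders, shows that $\mathcal C(\omega)$ and $\Per_\sigma(\omega)$ are positive. \qed

\subsection{Proof of Theorem \ref{thm:cone}}

Let $X=\{0<t<1,\ x\in t\omega\}$. Since $\Phi(e_t)=0$, we have $\Per_\Phi(X)=\mathcal C(\omega)$.

For (i), take $R_k\to\infty$ such that $\mathcal M(R_k)/R_k^2$ tends to the lower limit, which we may assume finite. Apply Theorem \ref{thm:main}(i) to $\Lambda\one_{\{t\leq R_k\}}$. The set $A$ contains $X$, so the lower limit is at least $\Per_\Phi(A)\geq\Per_\Phi(X)$.

For (ii), choose a convex polygon $\omega'\supset\omega$ with $\mathcal C(\omega')$ close to $\mathcal C(\omega)$. Choose $\eps$ with $\Phi_\eps$ close to $\Phi$. Then choose $\ell$ and $n$ such that the expectation of $(J^n_\eps(Q^\ell)+1)/\ell^2$ is close to $\Phi_\eps(\xi)$ for each face of the cone $A=\{t>n+1,\ x\in(t-n-1)\omega'\}$.

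No face is parallel to the time axis. So a square lattice of side $\ell$ on a face projects onto a lattice of $\RR^2$. This lattice acts ergodically, unless its dual contains a nonzero eigenfrequency of the translation group. There are only countably many eigenfrequencies, so we may choose $\ell$ such that all these actions are ergodic.

Tile the faces by these lattices, and use \eqref{glue}. By \eqref{carpet}, the resulting carpet clears $t\omega$. Up to time $T$, the edges and the tails of later tiles contribute $O(T)$. The pointwise ergodic theorem for $\ZZ^2$-actions holds along the dilates of a triangle \cite[Chapter 6]{Krengel}. Applied to each face, it gives $\limsup\mathcal M(T)/T^2\leq\mathcal C(\omega)+\delta$. \qed

\subsection{Proof of Theorem \ref{thm:daily}}

\textbf{Step 1: lower bound, with storage.} Suppose that, along a sequence $R\to\infty$, there are releases with $\liminf_T\mathcal M(T)/T<P_0R$ for which $|U|<\eta_0$ on $R\omega$ after some time $T_0(R)$. We have no control on $T_0(R)$, so we select a time window by averaging.

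Fix $\delta\in(0,1)$ and $T>2$. Choose $T_1$ much larger than $T_0+TR$, with $\mathcal M(T_1)\leq P_0RT_1$, and stop the release at time $T_1$. Apply Lemmas \ref{lem:per} and \ref{lem:mass}, and average over $t_0\in[T_0,T_1-TR]$. We find $t_0$ such that, with $O_R=(t_0,t_0+TR)\times\RR^2$,
\[
\int_{O_R}\Lambda+\delta\Big[\Per(Z;O_R)+\int_{O_R}\big(\widehat\Lambda+p(U)^\sharp\big)+T\int_{t_0}^{t_0+R}|Z_t|^{1/2}dt\Big]\leq(1+C\delta)P_0TR^2 .
\]
The habitat does not depend on time, so we may shift $t_0$ to $0$. Apply Proposition \ref{prop:lower} with $I=(0,T)$, and let $\eps\to0$. The limit set $A$ contains $(0,T)\times\omega$, has finite perimeter in $O$, and satisfies
\[
\int_{\partial^*A\cap O}\Phi(\xi_A)\,d\cH^2\leq(1+C\delta)P_0T,\qquad\int_0^1|A_t|^{1/2}dt\leq\frac{CP_0}\delta .
\]
Choose $t_1\in(0,1)$ with $|A_{t_1}|\leq(CP_0/\delta)^2$, and $t_2\in(T-1,T)$, such that the traces of $A$ at these times are its sections. The set $A\cap\{t_1<t<t_2\}$ has finite volume and perimeter. By \eqref{hull} and $\Phi(e_t)=0$,
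\[
(T-2)\Per_\sigma(\omega)\leq(1+C\delta)P_0T+\Phi(-e_t)(CP_0/\delta)^2 .
\]
Letting $T\to\infty$ and then $\delta\to0$, we obtain $P_0\geq\Per_\sigma(\omega)$.

\medskip\noindent
\textbf{Step 2: upper bound, geometry of the carpet.} A long moving front might at some time lie entirely in an atypical part of the habitat. We therefore move only a short part of the boundary at a time.

Fix $\delta>0$, and $\eps$ with $|\Phi_\eps-\Phi|\leq\delta$ on the unit sphere. Take a convex polygon $\omega'$ which contains $\overline\omega$ in its interior and satisfies $\Per_\sigma(\omega')\leq\Per_\sigma(\omega)+\delta$. Let $h\leq\delta/C_\eps$. Cut $\omega'$ into convex pieces of diameter at most $h$, using homothetic copies of $\partial\omega'$ and rays from their common center. Number the pieces ring after ring, and in angular order within each ring. The union $\omega_j$ of the first $j$ pieces has perimeter at most $C$, and $\Per_\sigma(\omega_j)\leq\Per_\sigma(\omega')+Ch$.

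Let $A$ be the polyhedral set with $A_j=\omega_j$, in which the $j$-th piece is swept during $(j-1,j)$ by a line moving at unit speed. After the last piece, $A_t=\omega'$ forever. The faces of $A$ parallel to the time axis lie over finitely many segments, each with a fixed outer normal.

Dilate by $R$, and cut these segments into intervals of length $\ell$. Place one tile over each interval. Apply Lemma \ref{lem:shift} to this family, with an accuracy small compared with $\delta$ divided by the total length of the segments. After a small translation of the figure, $R\omega$ remains at distance at least $cR$ inside the final polygon, and
\[
\sum_i\big|c_i/\ell-\ell\,\Phi_\eps(\xi_i)\big|\leq\delta R .
\]
Over the $i$-th interval, repeat the same patch with period $\ell$ in time and with an arbitrary phase. Keep the copies which lie in a face of $RA$ and are allowed by the gluing procedure. We put no tiles on the moving faces. After a shift in time, \eqref{glue} gives a release starting at $t=0$, such that $|U|\leq Ce^{-cR}$ on $R\omega$ for all large times.

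\medskip\noindent
\textbf{Step 3: upper bound, daily production.} On any day, $Y$ lies within a bounded distance of the vertices, or in the unit neighborhood of curves of total length $O(hR)$. So its contribution is at most $CC_\eps hR+o(R)\leq C\delta R$.

The number of males released during $[t,t+1]$ by all the periodic copies of the $i$-th patch is an $\ell$-periodic function of $t$ with mean $c_i/\ell$. It is bounded and Lipschitz, uniformly in $i$ and $R$. Choose the phases independently and uniformly in $[0,\ell]$. By Chebyshev's inequality on a fine grid of times, with probability tending to $1$, the sum of these functions over each segment is within $o(R)$ of its mean, uniformly in $t$. Fix such phases.

At a given time, the tiles in use lie over some $R\,\partial\omega_j$, or over the boundaries of at most three pieces. The other tiles contribute $o(R)$. Hence the daily production is at most $(\Per_\sigma(\omega)+C\delta)R$ for large $R$. Since $\delta$ is arbitrary, the proof is complete. \qed

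\subsection{Proof of Corollary \ref{cor:iso}}

The function $\Phi$ is the support function of a convex body of revolution around the time axis, and $\Phi(e_t)=0$. So $\Phi(\xi)=\sup(\alpha|\xi_x|-\beta\xi_t)$, over a countable family of pairs $\alpha,\beta\geq0$. At least one $\beta$ is positive, since $\Phi(-e_t)>0$.

The time marginal of $|\xi_x|\cH^2\llcorner\partial^*A$ is $\Per(A_t)\,dt$, and that of $-\xi_t\cH^2\llcorner\partial^*A$ is the derivative $D(\pi r^2)$. Theorem \ref{thm:main}(i) and the isoperimetric inequality give, for each pair,
\[
P\,dt\geq2\pi\alpha r\,dt+\beta D(\pi r^2).
\]
The singular part of $D(\pi r^2)$ is therefore nonpositive. The absolutely continuous parts give $P\geq2\pi r(\alpha+\beta r')$, and we take the supremum over the pairs. For discs, the time marginal of $\Phi(\xi_A)\cH^2\llcorner\partial^*A$ is exactly $2\pi r\,\cE(r')\,dt$. \qed

\appendix
\section{Appendix: an estimate of Harnack type}

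We prove Lemma \ref{lem:harnack}.

(i) Since $G\leq E$, Duhamel's formula gives $F\leq k*F$, where $k$ is the kernel of
\[
b\nu_E(\partial_t+\mu_0)^{-1}(\partial_t-\Delta+\mu_F)^{-1}.
\]
After multiplication by $e^{\kappa|z|}$, the damped heat kernel belongs to $L^1_tL^2_x$, and $e^{-\mu_0t}\one_{\{t>0\}}$ belongs to $L^2_t$. Hence $e^{\kappa|z|}k\in L^2(\RR^3)$. By the Cauchy--Schwarz inequality, $k*k\leq Ce^{-\kappa|z|}$. So $F\leq k*k*F\leq C\widehat F$. Since $\widehat F$ is slow, the first two equations give $E+M\leq C\widehat F$.

(ii) In the monostable case, $(U,S)/N$ solves the same system with capacity $K/N$. This capacity is at least $c\delta$, because $\delta N\leq\sup|U^*|$. We may thus assume that $N=1$. Below, the constants depend on $\delta$, and $z=(t_0,x_0)$.

By Duhamel's formula, $E+M$ is at most the convolution of $F$ with a measure on $\{t>0\}$ which integrates $e^{2\kappa|z|}$. By the growth assumption, for $r$ large and $\tau$ small, the points outside $B_r(z)$ or later than $t_0-\tau$ contribute at most $\delta/2$ to $(E+M)(z)$. So $F(z_1)\geq c$ at some point $z_1=(t_1,x_1)\in B_r(z)$ with $t_1\leq t_0-\tau$.

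Both $F$ and its source are bounded near $z_1$, so $F$ is H\"older continuous there. Thus $F\geq c$ on $[t_1,t_1+3\tau']\times D$, where $D=x_1+D_{\tau'}$ and $\tau'\leq\tau/6$ depends only on $\delta$. The first equation gives $E\geq c$ on $[t_1+\tau',t_1+3\tau']\times D$. The second one then gives $M\geq c$ on $X=[t_1+2\tau',t_1+3\tau']\times D$, and also $M(z)\geq c$.

Since $\int_XS\leq C$, we have $S\leq C$ on half of $X$, and so $G\geq c$ on that half. The third equation gives $F\geq c$ on $[t_0-\tau/4,t_0]\times\{x_0\}$. Finally the first equation gives $E(z)\geq c$. \qed

\end{document}
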